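\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of Hill's conjecture on double blocking sets\\ close to a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\F}{{\mathbb F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\begin{document}
\maketitle

\begin{abstract}
Hill conjectured in 1984 that exchanging six points of a triangle in $\PG(2,q)$ for five other points never produces a double blocking set. Csajb\'ok and H\'eger confirmed this by a long case analysis. We give a short proof, valid for every $q$. A sum of barycentric coordinates shows that no three of the deleted points are collinear. A parity argument then leaves a single configuration, which is ruled out by its own symmetry.
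\end{abstract}

\bigskip
{\it AMS subject classification:} 51E21

\bigskip
{\it Keywords:} double blocking set, triangle, Hill's conjecture.

\section{Introduction}

A point set of $\PG(2,q)$ is a double blocking set if each line contains at least two of its points. The standard example is a triangle, the union of three non-concurrent lines, which has $3q$ points. Much smaller examples exist when $\F_q$ has a large proper subfield, see \cite{DHSV,CKRSWW}. For prime $q$ it is hard to save even one point. Ball and Blokhuis \cite{BB} showed that nothing can be saved for $q\leq 8$. Examples of size $3q-1$ were found by Braun, Kohnert and Wassermann \cite{BKW} for $q=13$, and by Csajb\'ok and H\'eger \cite{CH} for several values of $q$, including the primes $19$, $31$, $37$ and $43$.

Hill \cite[Problem 3.8]{Hill} asked whether a point can be saved by exchanging $k$ points of a triangle for $k-1$ other points. He gave a negative answer for $k\leq5$ and predicted the same for $k=6$. This was proved in \cite{CH}. We give a new proof, which treats all $k\leq 6$ together.

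\begin{theorem}[{\cite[Theorem 1.1]{CH}} for $k=6$]\label{main}
Let $q$ be any prime power and let $1\leq k\leq 6$. A set of $3q-1$ points of $\PG(2,q)$ which arises from a triangle by deleting $k$ points and adding $k-1$ new ones is not a double blocking set.
\end{theorem}

The proof in \cite{CH}, which is the only earlier one we know of, begins with an additive argument of Hill in the spirit of Segre \cite{Segre}. Its main part runs through the possible incidences between the deleted and the added points, and refutes a system of polynomial equations in each branch. Characteristics $2$ and $7$ need separate attention along the way.

We keep the opening steps of that proof. The facts in Section \ref{properties} are essentially those of \cite{Hill} and \cite{CH}, and we prove them in full. (Our references to \cite{Hill} follow the account in \cite{CH}.) Like \cite{CH}, we then ask whether three of the deleted points are collinear. What is new is the treatment of the two alternatives in Section \ref{proof}, where neither has any subcases. The first is settled by adding up three linear equations, the second by parity and symmetry.

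The only result we use without proof is the following classical bound. As in \cite{CH}, it serves to exclude sets containing a whole line.

\begin{theorem}[Jamison \cite{Jamison}, Brouwer and Schrijver \cite{BS}]\label{affine}
A point set of $\AG(2,q)$ which meets every line of $\AG(2,q)$ has at least $2q-1$ points.
\end{theorem}

\noindent\textbf{Preliminaries and notation.}
A $t$-secant of a point set is a line containing exactly $t$ of its points. We use homogeneous coordinates $(x:y:z)$ in which the triangle has vertices $A=(1:0:0)$, $B=(0:1:0)$ and $C=(0:0:1)$. The side opposite to a vertex $I$ is $\ell_I$. We remain free to permute the coordinates and to multiply them by non-zero constants. The \emph{slopes} of a point $(x:y:z)$ off the triangle at $A$, $B$ and $C$ are
\[
z/y,\qquad x/z,\qquad y/x,
\]
respectively. Their product is $1$. Two such points have the same slope at $I$ exactly when they are collinear with $I$.

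\section{Properties of double blocking sets of size $3q-1$ close to a triangle}
\label{properties}

Let $\cB$ be a double blocking set of size $3q-1$ in $\PG(2,q)$. The bound on $q$ in our first lemma is weaker than that of \cite{BB}, but it needs only a standard count.

\begin{lemma}\label{secants}
No line contains more than $q-1$ points of $\cB$. Moreover, $q\geq7$.
\end{lemma}
\begin{proof}
If $\cB$ contained a line, Theorem \ref{affine} would give $|\cB|\geq(q+1)+(2q-1)=3q$. So any $t$-secant has a point outside $\cB$, and counting on the lines through this point gives $t+2q\leq 3q-1$.

Put $N=3q-1$ and $t_\ell=|\ell\cap\cB|$. Summing over all $q^2+q+1$ lines, we have $\sum t_\ell=N(q+1)$ and $\sum t_\ell(t_\ell-1)=N(N-1)$. Hence
\[
0\leq\sum_\ell (t_\ell-2)(q-1-t_\ell)=q(q^2-7q+8).
\]
The right-hand side is negative for $2\leq q\leq5$, so the prime power $q$ is at least $7$.
\end{proof}

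From now on, suppose that $\cB$ is a counterexample to Theorem \ref{main}. Following \cite{CH}, we call the $k$ deleted points \emph{holes} and the $k-1$ added points \emph{midpoints}.

If a vertex were a hole, each of the $q-1\geq6$ lines through it other than the sides would need a midpoint, and there are at most five. So no vertex is a hole. By Lemma \ref{secants} each side has at least two holes. Therefore $k=6$, and there are exactly two holes on each side.

By a \emph{cevian} we mean one of the six lines joining a hole to the opposite vertex. For a vertex $I$, let $\cD_I$ be the five-element set consisting of $I$ and the four holes not on $\ell_I$. The next observation is used throughout \cite[Section 3]{CH}.

\begin{lemma}\label{balance}
Every line through a hole of $\ell_I$ contains exactly as many midpoints as points of $\cD_I$. In particular, every cevian contains exactly one midpoint.
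\end{lemma}
\begin{proof}
Fix a hole $H\in\ell_I$. The side $\ell_I$ contains no midpoint and no point of $\cD_I$. The cevian $HI$ meets the triangle only in $H$ and $I$, so it contains one point of $\cD_I$ and needs at least one midpoint. Any other line through $H$ meets the triangle in two further points, and if $j$ of these are holes, then it needs at least $j$ midpoints. Thus each line through $H$ has at least as many midpoints as points of $\cD_I$. Both sets have five elements, so equality holds on every line.
\end{proof}

Let $\cM_I$ be the set of midpoints lying on neither of the two cevians through $I$. By Lemma \ref{balance}, $|\cM_I|=3$. The following lemma comes from Hill's additive argument \cite[Theorem 3.10]{Hill}, as refined in \cite[Lemma 2.1 and Corollary 2.3]{CH}.

\begin{lemma}\label{cube}
We have $3\nmid q$. For each vertex $I$, the three points of $\cM_I$ have distinct slopes at $I$, and these slopes have the same cube.
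\end{lemma}
\begin{proof}
Take $\ell_C$ as the line at infinity and put $z=1$. Write the midpoints as $(x_i,y_i)$, $1\leq i\leq5$, and
\[
\cD_C=\{(0,0),\ (u_1,0),\ (u_2,0),\ (0,v_1),\ (0,v_2)\}.
\]
If $(1:m:0)$ is a hole, then by Lemma \ref{balance} the function $y-mx$ takes the same multiset of values on the midpoints as on $\cD_C$. Summing these values gives
\[
\sum y_i-v_1-v_2=m\Bigl(\sum x_i-u_1-u_2\Bigr).
\]
This holds for two values of $m$, so $\sum x_i=u_1+u_2$. The cevians through $B$ are $x=u_1$ and $x=u_2$, and each carries one midpoint. Hence $x/z$ sums to zero over $\cM_B$.

Permuting the coordinates in all six ways, we see that for every vertex $I$ the slopes $s_1,s_2,s_3$ at $I$ of the points of $\cM_I$ satisfy
\[
s_1+s_2+s_3=0=s_1^{-1}+s_2^{-1}+s_3^{-1}.
\]
So the polynomial $(T-s_1)(T-s_2)(T-s_3)$ has no quadratic or linear term, and it equals $T^3-s_1^3$.

If $3\mid q$, this forces $s_1=s_2=s_3$, so each $\cM_I$ lies on a line through $I$. These three lines are distinct, because none of them is a side. They then carry at least $3+2+1>5$ midpoints, which is impossible. Thus $3\nmid q$, and the roots of $T^3-s_1^3$ are distinct.
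\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proof}

We continue with the counterexample $\cB$ of Section \ref{properties}.

\subsection{Three holes on a line}

\begin{proposition}\label{arc}
No three holes are collinear.
\end{proposition}
\begin{proof}
Suppose that a line $\ell$ contains three holes. Then it meets each side in a single point, which is a hole, so it avoids the vertices. After scaling the coordinates, $\ell$ has equation $x+y+z=0$. Identify each point off $\ell$ with its barycentric coordinate vector, that is, the one with $x+y+z=1$.

By Lemma \ref{balance} there are exactly two midpoints on $\ell$. Let $M_1,M_2,M_3$ be the other midpoints, and let $H_I$ be the hole of $\ell_I$ which is not on $\ell$. The lines other than $\ell$ through the hole $\ell\cap\ell_A=(0:1:-1)$ are the level sets of $x$. So, by Lemma \ref{balance}, $x$ takes the same multiset of values on $M_1,M_2,M_3$ as on $A,H_B,H_C$. Since $x(A)=1$ and $x(H_A)=0$, the equation
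\[
M_1+M_2+M_3=(1,1,1)+H_A+H_B+H_C
\]
holds in the first coordinate. By symmetry it holds in the other two. Adding the three coordinates gives $3=3+3$ in $\F_q$, contrary to Lemma \ref{cube}.
\end{proof}

\subsection{No three holes on a line}

\begin{lemma}\label{pairs}
For every midpoint $M$, the holes whose cevians do not contain $M$ fall into pairs, each pair collinear with $M$. The midpoints can be named $P,Q,R_A,R_B,R_C$ so that $\cM_I=\{P,Q,R_I\}$ for each vertex $I$.
\end{lemma}
\begin{proof}
Let $H$ be a hole such that $MH$ is not a cevian. The line $MH$ contains a second hole by Lemma \ref{balance}, and no third one by Proposition \ref{arc}. This gives the pairs.

As there are six holes, $M$ lies on an even number of cevians. It lies on at most one through each vertex, so this number is $0$ or $2$. Each of the six cevians has exactly one midpoint. Hence three midpoints lie on two cevians each, and the other two, $P$ and $Q$, lie on none. So $P$ and $Q$ belong to all three sets $\cM_I$, while every other midpoint belongs to exactly one. The assertion follows from $|\cM_I|=3$.
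\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
At each vertex, divide the slope of $Q$ by that of $P$. By Lemma \ref{cube} the three quotients are primitive cube roots of unity. Their product is $1$, so they are all equal, say to $\omega$. Scale the coordinates so that $P=(1:\omega:\omega^2)$; this does not change the quotients. Now all slopes of $P$ are $\omega$ and all slopes of $Q$ are $\omega^2$, so by Lemma \ref{cube} the slope of $R_I$ at $I$ is $1$. Thus, for some non-zero $a,b,c$,
\[
Q=(1:\omega^2:\omega),\quad R_A=(a:1:1),\quad R_B=(1:b:1),\quad R_C=(1:1:c).
\]
The point $R_I$ lies on a cevian through each vertex other than $I$. Therefore the holes are
\[
\begin{array}{lll}
(0:b:1), & (0:1:c) & \text{on } \ell_A,\\
(a:0:1), & (1:0:c) & \text{on } \ell_B,\\
(a:1:0), & (1:b:0) & \text{on } \ell_C.
\end{array}
\]

The four holes paired up by $R_A$ in Lemma \ref{pairs} are $(1:b:0)$, $(1:0:c)$ and the two holes of $\ell_A$. The last two do not form a pair, since $R_A\notin\ell_A$. So they are the projections of the first two from $R_A$ onto $\ell_A$:
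\[
\{(0:b:1),\ (0:1:c)\}=\{(0:1-ab:1),\ (0:1:1-ac)\}.
\]
Taking the product of $y/z$ over each set gives $b/c=(1-ab)/(1-ac)$, that is, $b=c$. The same argument for $R_B$ gives $a=c$.

Let $\ell$ be the line joining the holes $(a:0:1)$ and $(0:b:1)$. By Lemma \ref{balance} and Proposition \ref{arc}, it contains exactly one midpoint. Since $a=b$, the map $(x:y:z)\mapsto(y:x:z)$ preserves $\ell$, and it exchanges $P$ with $Q$ and $R_A$ with $R_B$. So the midpoint on $\ell$ must be $R_C$, and the two holes of $\ell$ form one of the pairs of $R_C$. The other pair then consists of the two holes of $\ell_C$. This puts the midpoint $R_C$ on the side $\ell_C$, a contradiction.
\end{proof}

We also recover the other form in which the result is stated in \cite{CH}.

\begin{corollary}
A double blocking set of size $3q-1$ in $\PG(2,q)$ has at most two $(q-1)$-secants.
\end{corollary}
\begin{proof}
Three non-concurrent $(q-1)$-secants would form a triangle with at most six points outside the set, contrary to Theorem \ref{main}. Three $(q-1)$-secants through a point $O$ would cover at least $3(q-2)+1$ points of the set, and each of the other $q-2$ lines through $O$ would contain a further one. This gives $4q-7\leq3q-1$, contrary to the bound $q\geq7$ of Lemma \ref{secants}.
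\end{proof}

\end{document}
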